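\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newenvironment{proof}{\par\noindent{\it Proof:} }{\hfill$\Box$\par\medskip}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\CT}{C_{\mathrm{TPIR}}}

\begin{document}
\title{The Multiround Capacity of Private Information Retrieval\\ with Eavesdroppers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A user wants one of $K$ messages that are replicated at $N$ servers. No $T$ colluding servers may learn which message is wanted, and an eavesdropper on the links to any $E$ servers may learn nothing about the messages. Wang, Sun and Skoglund found the capacity of this problem (ETPIR) when all queries are sent at once. We find the capacity when any number of rounds is allowed. For $E<T$ it is
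\[
C=\frac{E}{T}\Big(1-\frac TN\Big)+\Big(1-\frac ET\Big)\Big(1+\frac TN+\cdots+\Big(\frac TN\Big)^{K-1}\Big)^{-1},
\]
and for $E\ge T$ it is $1-\frac EN$. Two rounds suffice, with zero error, perfect privacy and perfect security. The least amount of common randomness at the servers is $\frac EN\cdot\frac1C$ symbols per message symbol.

\vspace{0.1in}
The multiround capacity is strictly larger than the one-round capacity whenever $K\ge2$ and $0<E<T<N$. In contrast, without an eavesdropper, neither interaction nor nonlinear coding is known to help, and Sun and Jafar proved that they cannot. Our scheme is nonlinear and has a long second query. We show that the gain disappears for zero-error linear schemes of fixed download, and for all schemes whose upload after the first round is negligible.
\end{abstract}

\section{Introduction}

In private information retrieval (PIR) \cite{CGKS}, a user downloads one of $K$ messages from $N$ servers and hides its index from them. For long messages the usual figure of merit is the capacity, the largest number of desired symbols obtained per downloaded symbol. Sun and Jafar found it for replicated servers \cite{SJ}. They also found it when any $T$ servers may collude (TPIR) \cite{SJT}, in which case it is
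\begin{equation}\label{eq:ctpir}
\CT=\left(1+\tau+\cdots+\tau^{K-1}\right)^{-1},\qquad \tau=\frac TN .
\end{equation}
Both results are attained by linear schemes with one round of queries. It is natural to ask whether a user who adapts later queries to earlier answers can do better. Two lines of work bear on this question.

The first line concerns interaction. Sun and Jafar \cite{SJM} proved that \eqref{eq:ctpir} remains the capacity for multiround, nonlinear and $\epsilon$-error schemes. They also gave a nonlinear two-round scheme that saves storage, although it does not improve the rate. Yao, Liu and Kang \cite{YLK} showed that extra rounds help against Byzantine servers, because the user can find out cheaply which servers lie. We know of no earlier model with replicated storage, noiseless links and servers that follow the protocol in which interaction raises the capacity.

The second line concerns eavesdroppers. In the ETPIR problem, the queries and answers of any $E$ servers must reveal nothing about the messages. Wang and Skoglund \cite{WS1,WS2} introduced it and gave inner and outer bounds that do not meet. Wang, Sun and Skoglund \cite{WSS} improved both bounds and showed that for $E<T$ the one-round capacity is
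\begin{equation}\label{eq:c1}
C_1=\Big(1-\frac EN\Big)\left(1+\gamma+\cdots+\gamma^{K-1}\right)^{-1},\qquad \gamma=\frac{T-E}{N-E}.
\end{equation}
For $E\ge T$ it is $1-E/N$. They left multiround protocols open. A different eavesdropper, who hears part of every answer, is treated in \cite{BU}.

In this work we determine the capacity of ETPIR for any number of rounds. It is strictly larger than \eqref{eq:c1} whenever $K\geq 2$ and $0<E<T<N$. For example, with $K=2$, $N=3$, $T=2$ and $E=1$, a second round raises the capacity from $4/9$ to $7/15$. The new capacity equals the outer bound of \cite{WS1}. So that bound, which is loose for one round, is exact for interactive retrieval.

The scheme works as follows. The first round retrieves part of the message at rate $1-T/N$. It uses enough server noise to defeat $T$ listeners, so much of this noise is still unknown to the eavesdropper afterwards. The second round retrieves the rest of the message by a TPIR scheme, encrypted with the leftover noise. The user does not know the noise, but can compute it under each hypothesis about the messages, and sends the result as a table. By itself this table would reveal the desired index to colluding servers. The main new step is to apply a projection that depends on the hypothesis. It erases exactly the part of the table that the colluders could not have computed themselves, and it costs only a bounded number of symbols.

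Several ingredients are borrowed. The first round is the polynomial scheme used for symmetric PIR in \cite{WS2}, applied to tables. The second round calls the scheme of \cite{SJT} as a black box. The converse combines the multiround argument of \cite{SJM} with the treatment of the eavesdropper in \cite{WS1,WSS}. As in these works, only the download is counted. Schemes that minimize upload plus download for short messages, such as \cite{BPP}, address a different question.

\subsection{Notations}
We write $[a:b]=\{a,\dots,b\}$, and $X_{\mathcal I}=(X_i)_{i\in\mathcal I}$ for an index set $\mathcal I$. Entropies are in $q$-ary units. The space of polynomials in $z$ of degree less than $t$ with coefficients in $\Fq^m$ is denoted by $\calP^m_t$. A linear map on $\Fq^m$ acts on such a polynomial coefficient by coefficient, and this action commutes with evaluation. A superscript $T$ is always an exponent.

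\section{Problem Setup}\label{sec:setup}

Fix $K\ge1$, $1\le T\le N$ and $0\le E<N$. The messages $W=(W_1,\dots,W_K)$ are independent and uniform on $\Fq^L$. Every server holds $Z=(W,S)$, where $S$ is common randomness. The user holds private randomness $\Omega$. The variables $S$ and $\Omega$ take finitely many values, and $W,S,\Omega$ are independent.

A scheme has a finite number of rounds, which may depend on $L$. Suppose that the user wants $W_\theta$. In round $t$, Server $n$ receives a query $Q^{[\theta]}_{n,t}$, which is a function of $\theta$, $\Omega$ and all answers from earlier rounds. It returns a string $A^{[\theta]}_{n,t}$ over $\Fq$, which is a function of $Z$ and the queries that it has received so far. These queries determine the length of the string, which may be zero.

We write $Q_n^{[\theta]}$ and $A_n^{[\theta]}$ for all queries and answers of Server $n$, and $\Pi^{[\theta]}_n=(Q^{[\theta]}_n,A^{[\theta]}_n)$ for its transcript. Dropping the subscript $n$ means taking all servers. The requirements are those of \cite{WSS}, imposed on whole transcripts:
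\begin{align}
&\text{[$E$-security]} && I(W;\Pi^{[\theta]}_{\calE})=0 \text{ for all } \theta \text{ and all } |\calE|=E, \label{eq:sec}\\
&\text{[$T$-privacy]} && \text{the law of } (Z,\Pi^{[\theta]}_{\calT}) \text{ does not depend on } \theta, \text{ for all } |\calT|=T. \label{eq:priv}
\end{align}
The user estimates $W_\theta$ from $\Omega$ and $A^{[\theta]}$. We consider sequences of schemes with $L\to\infty$ whose error probability tends to zero for every $\theta$. By Fano's inequality there is a number $L'=L-o(L)$, equal to $L$ for zero-error schemes, such that
\begin{equation}\label{eq:cor}
\text{[Correctness]}\qquad H(W_\theta\mid \Omega,A^{[\theta]})\le L-L'\quad\text{for all }\theta .
\end{equation}

Let $D$ be the expected number of downloaded symbols, maximized over $\theta$. The rate of a sequence of schemes is $R=\liminf L/D$, and its common randomness is $\rho=\liminf H(S)/L$. The multiround capacity $C$ is the supremum of the rates of such sequences.

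A scheme is \emph{linear} if $S$ is uniform on a vector space over $\Fq$ and every answer equals $MZ$, where the matrix $M$ is determined by the queries that the server has received so far. The user may choose these queries adaptively in any way.

\section{Main Result}

\begin{theorem}\label{thm:main}
The multiround capacity of ETPIR is
\begin{equation}\label{eq:main}
C=\begin{cases}
\dfrac ET\Big(1-\dfrac TN\Big)+\Big(1-\dfrac ET\Big)\CT, & \text{when } E<T,\\[2ex]
1-\dfrac EN, & \text{when } E\ge T .
\end{cases}
\end{equation}
Every sequence of schemes has $\rho\ge \frac EN\cdot\frac1C$. There is a sequence of zero-error schemes with at most two rounds that has $R=C$ and $\rho=\frac EN\cdot\frac1C$.
\end{theorem}

The second theorem identifies what a scheme needs in order to exceed \eqref{eq:c1}. Define the \emph{adaptive upload} as $\upsilon=\max_\theta H(Q^{[\theta]}\mid\Omega)$. The first queries are functions of $\Omega$, so $\upsilon$ is at most the expected length of any prefix-free encoding of the later queries.

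\begin{theorem}\label{thm:needs}
Let $E<T$.
\begin{enumerate}
\item[(a)] A sequence of schemes with $\upsilon=o(L)$ has $R\le C_1$.
\item[(b)] A zero-error linear scheme that never downloads more than $D$ symbols has $L/D\le C_1$, whatever its number of rounds.
\end{enumerate}
\end{theorem}

We make some observations about these results.

\begin{observation}
Interaction strictly increases the capacity whenever $K\ge2$ and $0<E<T<N$. To see this, put $x=(N-T)/T>0$ and $\lambda=T/(T-E)>1$. Then $1/\tau=1+x$ and $1/\gamma=1+\lambda x$, so
\[
C-(1-\tau)=\frac{1-\tau}{\lambda\big((1+x)^K-1\big)},\qquad C_1-(1-\tau)=\frac{1-\tau}{(1+\lambda x)^K-1}.
\]
By the binomial theorem the second denominator is larger. In all remaining cases the two capacities are equal.
\end{observation}

\begin{observation}
The gain is an effect of finite $K$. For $E<T<N$ both capacities tend to $1-T/N$ as $K\to\infty$. The excess over this limit decays like $\tau^K$ with interaction and like $\gamma^K$ without it. The gain can be substantial: for $(K,N,T,E)=(10,100,99,94)$ we have $C/C_1\approx1.24$.
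\end{observation}

\begin{observation}
Since $(1-\tau^K)\CT=1-\tau$, the capacity for $E<T$ can also be written as
\begin{equation}\label{eq:alt}
C=\Big(1-\frac EN\,\tau^{K-1}\Big)\CT .
\end{equation}
This is the outer bound of \cite{WS1}. At $E=0$ it is the multiround capacity found in \cite{SJM}.
\end{observation}

\begin{observation}
With one round, secure retrieval is impossible at any rate unless $\rho\ge\frac EN\cdot\frac1{C_1}$ \cite{WSS}. Interaction lowers this threshold as well. For $(K,N,T,E)=(2,3,2,1)$ it falls from $3/4$ to $5/7$.
\end{observation}

\begin{observation}
Our queries are tables of size exponential in the message length. Applying one fixed scheme of our sequence to successive blocks gives any rate below $C$ with upload proportional to $L$, although the constant is very large. By Theorem~\ref{thm:needs}(a), the upload cannot be made $o(L)$ at any rate above $C_1$.
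\end{observation}

\section{Achievability when $E<T$}\label{sec:ach}

We may take $q$ as large as we like, because grouping symbols into an extension field changes neither $R$ nor $\rho$. We use one earlier result.

\begin{lemma}[Sun and Jafar \cite{SJT}]\label{lem:tpir}
Let $T<N$ and let $q$ be sufficiently large. There is a one-round, zero-error, $T$-private scheme without common randomness for $K$ messages of $N^K$ symbols, in which every server returns exactly
\[
d=\frac{N^K-T^K}{N-T}
\]
symbols. Its rate is $N^K/(Nd)=\CT$.
\end{lemma}

This scheme offers no protection against an eavesdropper. Section~\ref{sec:ex} shows on the smallest example how we protect it, and Section~\ref{sec:gen} gives the general construction with proofs.

\subsection{Elemental case $K=2$, $N=3$, $T=2$, $E=1$}\label{sec:ex}

Split each message as $W_k=(U_k,V_k)$ and write $U=(U_1,U_2)$. We call a possible value $u=(u_1,u_2)$ of $U$ a \emph{hypothesis}. Fix distinct field elements $\alpha_1,\alpha_2,\alpha_3,\beta$. The servers share a uniformly random line $s(z)=s_0+s_1z$ with coefficients in $\Fq^m$.

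\medskip\noindent{\bf First round.}
The user picks an independent random line $c_u(z)$ for every hypothesis $u$, and a random injection $\pi$ from the values of $U_\theta$ into $\Fq^m$. Server $n$ receives the table
\[
X_n(u)=c_u(\alpha_n)+\alpha_n^2\,\pi(u_\theta)
\]
and returns $A_n=X_n(U)+s(\alpha_n)$. Any two tables are uniform. From the three answers the user interpolates the vector $p=\pi(U_\theta)$ and the line $y=c_U+s$. This retrieves $U_\theta$ at a rate close to $1/3$.

\medskip\noindent{\bf A first attempt at the second round.}
The eavesdropper's view involves only one value $s(\alpha_n)$, so $s(\beta)$ is still fresh. We would like to use it to encrypt the answers $b_1,b_2,b_3$ of the scheme of Lemma~\ref{lem:tpir}, which retrieves $V_\theta$ at rate $3/5$. The user does not know $s$, but knows that $s=\hat s_u:=y-c_u$ if the hypothesis $u$ is true. So the user could pick a random pad $r_n$ and send the table $u\mapsto r_n-\hat s_u(\beta)$. The server would add $b_n+s(\beta)$ to the entry at $U$, and so return $b_n+r_n$.

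This is correct and secure, but it is not private. Two colluding servers can form their own estimate of $\hat s_u$ by interpolating the values
\[
A_n-X_n(u)=\hat s_u(\alpha_n)+\alpha_n^2\big(p-\pi(u_\theta)\big).
\]
Their error is a multiple of $\pi(u_\theta)-p$, which depends on $u_\theta$ alone. Comparing the estimate with the new table exposes $\theta$.

\medskip\noindent{\bf The repair.}
For each hypothesis, the error lies along a single direction in $\Fq^m$, and after the first round the user knows this direction. We project it away. The user announces the function $\phi_\theta(v)=\pi(v)-p$, with two changes that hide $\theta$. The zero at $v=U_\theta$ is replaced by a random unused nonzero vector, and an independent decoy function is announced for the other message. The pair $(\phi_1,\phi_2)$ then has a law that depends on neither $\theta$ nor $W$.

Let $P_u:\Fq^m\to\Fq^{m-2}$ be a linear surjection that vanishes on $\phi_1(u_1)$ and $\phi_2(u_2)$. The final scheme is the following, where $Q'_n$ is the query of Lemma~\ref{lem:tpir}.
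\begin{center}
{\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Round & Query to Server $n$ & Answer\\ \hline
1 & $X_n(u)=c_u(\alpha_n)+\alpha_n^2\pi(u_\theta)$ & $X_n(U)+s(\alpha_n)$\\ \hline
2 & $\phi_1,\ \phi_2,\ Q_n',\ Y_n(u)=r_n-P_u\hat s_u(\beta)$ & $b_n+Y_n(U)+P_Us(\beta)$\\ \hline
\end{tabular}}
\end{center}
Any two servers can now compute $P_u\hat s_u$ on their own, so the tables $Y_n$ tell them nothing about $\theta$. The projection costs two of the $m$ symbols.

\medskip\noindent{\bf Achievable rate.}
Take $m=5j+2$. Then $U_k$ may have $5j+1$ symbols, and $j$ copies of the scheme of Lemma~\ref{lem:tpir} carry $9j$ more. The rate is $(14j+1)/(30j+6)$. It exceeds the one-round capacity $4/9$ already at $j=3$, and it tends to $7/15$.

\subsection{General parameters with $0<E<T<N$}\label{sec:gen}

For an integer $j\ge1$, put
\[
\mu=jd,\qquad m'=E\mu,\qquad m=m'+K(N-T),\qquad \ell=(T-E)\mu .
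\]
Split each message as $W_k=(U_k,V_k)$, where
\[
U_k\in\calU:=\Fq^{\,m(N-T)-1},\qquad V_k\in\Fq^{\,j(T-E)N^K},
\]
and write $U=(U_1,\dots,U_K)$. The common randomness $S$ is a uniform polynomial $s\in\calP_T^m$. Fix distinct field elements $\alpha_1,\dots,\alpha_N,\beta_1,\dots,\beta_{T-E}$.

The \emph{inner scheme} consists of $j(T-E)$ independent copies of the scheme of Lemma~\ref{lem:tpir}, applied to $V_1,\dots,V_K$. We denote its query to Server $n$ by $Q'_n$, and its answer by $b_n\in\Fq^\ell$.

\subsubsection{Precoding of the leftover noise}

Label the coordinates of $\Fq^{m'}$ by pairs $(i,a)\in[1:E]\times[1:\mu]$. For each server $n$, define a linear map $\Lambda_n:\calP^{m'}_T\to\Fq^\ell$ by
\[
\Lambda_n(g)=\Big(\sum_{i=1}^E\alpha_n^{i-1}\,g_{i,a}(\beta_h)\Big)_{a\in[1:\mu],\ h\in[1:T-E]} .
\]

\begin{lemma}\label{lem:key}
Let $P:\Fq^m\to\Fq^{m'}$ be a linear surjection and let $|\calE|=E$. If $f$ is uniform on $\calP^m_T$, then $\big(f(\alpha_n),\Lambda_n(Pf)\big)_{n\in\calE}$ is uniform on $(\Fq^{m+\ell})^E$.
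\end{lemma}
\begin{proof}
We first show that $g\mapsto(g(\alpha_n),\Lambda_n(g))_{n\in\calE}$ is a bijection from $\calP_T^{m'}$ to $(\Fq^{m'+\ell})^E$. Both spaces have dimension $ET\mu$. Suppose that $g$ is in the kernel. The matrix $(\alpha_n^{i-1})_{n\in\calE,\,i\in[1:E]}$ is an invertible Vandermonde matrix, so $g_{i,a}(\beta_h)=0$ for all $i,a,h$. Each $g_{i,a}$ also vanishes at the $E$ points $\alpha_n$ with $n\in\calE$. It therefore has $T$ zeros and degree less than $T$, so $g=0$.

Now choose coordinates on $\Fq^m$ in which $P$ keeps the first $m'$ entries. Then $f=(g,g')$, where $g=Pf$ and $g'$ are independent and uniform. The values $(g'(\alpha_n))_{n\in\calE}$ are uniform because $E\le T$.
\end{proof}

\subsubsection{Structure of the retrieval scheme}

The user draws the following objects independently and uniformly:
\begin{itemize}
\item a polynomial $c_u\in\calP^m_T$ for every hypothesis $u\in\calU^K$;
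\item an injection $\pi:\calU\to\calP^m_{N-T}$;
\item pads $r_1,\dots,r_N\in\Fq^\ell$.
\end{itemize}
The inner queries $Q'_n$ and the random choices described below use further independent randomness.

\medskip\noindent{\bf First round.}
Server $n$ receives the table $X_n$ and returns $A_n$, where
\begin{equation}\label{eq:r1}
X_n(u)=c_u(\alpha_n)+\alpha_n^T\,\pi(u_\theta)(\alpha_n),\qquad A_n=X_n(U)+s(\alpha_n).
\end{equation}
The answers are the values at $\alpha_1,\dots,\alpha_N$ of the polynomial $y(z)+z^Tp(z)$, where
\[
y=c_U+s\in\calP^m_T,\qquad p=\pi(U_\theta)\in\calP^m_{N-T}.
\]
This polynomial has degree less than $N$, so the user recovers $y$ and $p$, and hence $U_\theta$. For every hypothesis $u$, the user sets
\[
\hat s_u=y-c_u .
\]
Note that $\hat s_U=s$.

\medskip\noindent{\bf The projections.}
The user defines injections $\phi_1,\dots,\phi_K:\calU\to\calP^m_{N-T}\setminus\{0\}$ as follows.
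\begin{itemize}
\item For $v\ne U_\theta$, put $\phi_\theta(v)=\pi(v)-p$.
\item Choose $\phi_\theta(U_\theta)$ uniformly among the nonzero polynomials not yet used by $\phi_\theta$. One exists because $|\calU|<|\calP^m_{N-T}|$.
\item For $k\ne\theta$, let $\phi_k$ be an independent uniform injection.
\end{itemize}
For a hypothesis $u$, the polynomials $\phi_1(u_1),\dots,\phi_K(u_K)$ have $K(N-T)=m-m'$ coefficient vectors in all. Let $P_u:\Fq^m\to\Fq^{m'}$ be a linear surjection that vanishes on all of them. It is selected by a fixed public rule, so it is determined by $u$ and $\phi=(\phi_1,\dots,\phi_K)$.

\medskip\noindent{\bf Second round.}
Server $n$ receives $\phi$, the inner query $Q'_n$ and the table $Y_n$, and returns $B_n$, where
\begin{equation}\label{eq:r2}
Y_n(u)=r_n-\Lambda_n(P_u\hat s_u),\qquad B_n=b_n+Y_n(U)+\Lambda_n(P_Us).
\end{equation}

\subsubsection{Analysis of the scheme}

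The analysis rests on two properties of $\phi$.

\begin{lemma}\label{lem:phi}
\begin{enumerate}
\item[(i)] For every $\theta$ and every value of $Z$, the maps $\phi_1,\dots,\phi_K$ are independent uniform injections from $\calU$ to $\calP^m_{N-T}\setminus\{0\}$.
\item[(ii)] For every hypothesis $u$, we have $P_u\big(\pi(u_\theta)-p\big)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $Z$ and condition on $p$. The restriction of $\pi$ to $\calU\setminus\{U_\theta\}$ is then a uniform injection that avoids $p$. Subtracting $p$ gives a uniform injection that avoids $0$. Extending it by a uniform unused nonzero value gives a uniform injection on all of $\calU$. This proves (i), since the other maps are drawn independently.

For (ii), the polynomial $\pi(u_\theta)-p$ is zero if $u_\theta=U_\theta$, and otherwise it equals $\phi_\theta(u_\theta)$.
\end{proof}

\noindent{\bf Correctness:}
Since $\hat s_U=s$, equation \eqref{eq:r2} gives
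\begin{equation}\label{eq:B}
B_n=b_n+r_n .
\end{equation}
The user removes the pads and decodes $V_\theta$ with the inner scheme. The part $U_\theta$ was recovered in the first round. There is no error.

\medskip\noindent{\bf $T$-privacy:}
Fix a set $\calT$ of $T$ servers and a value of $Z$. We first show that the transcript of $\calT$ is a function of
\begin{equation}\label{eq:view}
(X_\calT,\ \phi,\ Q'_\calT,\ r_\calT),
\end{equation}
and that this function does not depend on $\theta$. The answers $A_\calT$ are determined by $X_\calT$ and $Z$. By \eqref{eq:r1}, for every $n$ and $u$,
\[
A_n-X_n(u)=\hat s_u(\alpha_n)-\alpha_n^T\big(\pi(u_\theta)-p\big)(\alpha_n).
\]
Apply $P_u$ and use Lemma~\ref{lem:phi}(ii) to get
\[
P_u\big(A_n-X_n(u)\big)=(P_u\hat s_u)(\alpha_n).
\]
The polynomial $P_u\hat s_u$ has degree less than $T$, so it is obtained by interpolating the left side over $n\in\calT$. Together with $r_\calT$ it determines $Y_\calT(u)$. Finally, $B_\calT$ is determined by $Z$ and the queries. None of these steps refers to $\theta$.

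It remains to show that the law of \eqref{eq:view} does not depend on $\theta$. The polynomials $c_u$ are independent of $(\pi,\phi,Q',r)$, and any $T$ values of each $c_u$ are uniform. Hence $X_\calT$ is uniform and independent of $(\phi,Q',r)$. The variables $\phi$, $Q'$ and $r$ are mutually independent. The law of $\phi$ is given by Lemma~\ref{lem:phi}(i), the law of $Q'_\calT$ does not depend on $\theta$ by Lemma~\ref{lem:tpir}, and $r_\calT$ is uniform. This proves \eqref{eq:priv}.

\medskip\noindent{\bf $E$-security:}
Fix $\theta$ and a set $\calE$ of $E$ servers. Condition on $(W,\pi,\phi,Q')$. This fixes $U$, $p$, all $b_n$ and all $P_u$, while $s$, the $c_u$ and the $r_n$ remain independent and uniform. The map
\[
\big(s,(c_u)_u\big)\longmapsto\big(y,(\hat s_u)_u\big)
\]
is a bijection, with inverse given by $s=\hat s_U$ and $c_u=y-\hat s_u$. So $y$, the $\hat s_u$ and the $r_n$ are also independent and uniform. In these variables,
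\begin{align*}
A_n&=y(\alpha_n)+\alpha_n^Tp(\alpha_n), & X_n(u)&=y(\alpha_n)+\alpha_n^T\pi(u_\theta)(\alpha_n)-\hat s_u(\alpha_n),\\
B_n&=b_n+r_n, & Y_n(u)&=r_n-\Lambda_n(P_u\hat s_u).
\end{align*}
Given $(y,r)$, Lemma~\ref{lem:key} shows that $(X_n(u),Y_n(u))_{n\in\calE}$ is uniform for each $u$, and these tuples are independent for different $u$. Thus $(X_\calE,Y_\calE)$ is uniform and independent of $(y,r)$. The pair $(A_\calE,B_\calE)$ is a function of $(y,r)$, and it is uniform because $E\le T$.

It follows that $(X_\calE,Y_\calE,A_\calE,B_\calE)$ is uniform and independent of $(W,\phi,Q')$. The rest of the transcript is $(\phi,Q'_\calE)$, which is independent of $W$ by Lemma~\ref{lem:phi}(i) and the independence of $Q'$. This proves \eqref{eq:sec}.

\medskip\noindent{\bf Achievable rate:}
As $j\to\infty$,
\begin{align*}
D&=N(m+\ell)=NT\mu+O(1),\\
L&=E(N-T)\mu+(T-E)\frac{N^K}{d}\mu+O(1),\\
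H(S)&=Tm=ET\mu+O(1).
\end{align*}
Therefore
\[
\frac LD\to\frac ET\Big(1-\frac TN\Big)+\Big(1-\frac ET\Big)\frac{N^K}{Nd}=C,\qquad \frac{H(S)}D\to\frac EN ,
\]
which gives $R=C$ and $\rho=\frac EN\cdot\frac1C$.

\subsection{The boundary cases $E=0$ and $T=N$}

If $E=0$ and $T<N$, repeating the scheme of Lemma~\ref{lem:tpir} gives rate $\CT$ with $\rho=0$.

If $T=N$, the user downloads everything. View a block of $N-E$ symbols of $W_k$ as a polynomial $w_k$ of degree less than $N-E$. The servers share independent uniform polynomials $s_k$ of degree less than $E$, and Server $n$ returns $s_k(\alpha_n)+\alpha_n^Ew_k(\alpha_n)$ for every $k$. The answers of any $E$ servers are uniform, and all $N$ servers together determine the messages. The rate is $(1-E/N)/K=C$, and $\rho=KE/(N-E)=\frac EN\cdot\frac1C$.

\section{Achievability when $E\ge T$}

One round suffices here \cite{WS2,WSS}, and we recall the scheme. Take one block of $N-E$ symbols from each message, and list these symbols in a vector $w$. Let $e_1,\dots,e_{N-E}$ be the unit vectors that select the symbols of $W_\theta$. The user draws a uniform vector polynomial $c$ of degree less than $E$, and the servers share a uniform scalar polynomial $s$ of degree less than $E$. Server $n$ receives the vector
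\[
c(\alpha_n)+\sum_{i=1}^{N-E}\alpha_n^{E+i-1}e_i ,
\]
and returns its inner product with $w$, plus $s(\alpha_n)$.

The answers are values of a polynomial of degree less than $N$ whose top $N-E$ coefficients are the desired symbols. The queries and answers of any $E$ servers are uniform given $W$, which gives security. The queries of any $T\le E$ servers are uniform, which gives privacy. The rate is $1-E/N$, and $\rho=E/(N-E)$.

\section{Converse when $E<T$}\label{sec:conv}

Fix any scheme. For $\theta\in[1:K]$, $k\in[0:K]$ and $b\in[0:N]$, define
\[
J^{[\theta]}_k=H\big(A^{[\theta]}\mid\Omega,W_{[1:k]}\big),\qquad
G^{[\theta]}_k(b)=\binom Nb^{-1}\sum_{|\calB|=b}I\big(Z;\Pi^{[\theta]}_\calB\mid W_{[1:k]}\big).
\]
The length of each answer is determined by $\Omega$ and the earlier answers, and all answers are functions of $(\Omega,W,S)$. Hence
\begin{equation}\label{eq:basic}
J_0^{[\theta]}\le D,\qquad J_K^{[\theta]}\le H(S).
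\end{equation}

The first lemma compares what $b$ servers reveal with what the user learns. Its lower bound adapts the argument of \cite{SJM}. Neither lemma in this section assumes $E<T$.

\begin{lemma}\label{lem:han}
For all $\theta,k,b$, we have $\frac bN J^{[\theta]}_k\le G^{[\theta]}_k(b)\le J^{[\theta]}_k$.
\end{lemma}
\begin{proof}
We drop the superscript. Every transcript is a function of $(\Omega,A)$, the variable $\Omega$ is independent of $Z$, and $A$ is a function of $(\Omega,Z)$. So
\[
I(Z;\Pi_\calB\mid W_{[1:k]})\le I(Z;\Omega,A\mid W_{[1:k]})=J_k ,
\]
which gives the upper bound.

For the lower bound, order all answers by round, and within a round by server. Let $A_{<(n,t)}$ denote the answers that precede $A_{n,t}$, and put
\[
\delta_n=\sum_tH\big(A_{n,t}\mid\Omega,A_{<(n,t)},W_{[1:k]}\big).
\]
By the chain rule, $\sum_n\delta_n=J_k$. List the items of $\Pi_\calB$ in the same order, placing the queries of each round before its answers. Let $\Pi_{\calB,<(n,t)}$ denote the items that precede $A_{n,t}$. Then
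\begin{align*}
I(Z;\Pi_\calB\mid W_{[1:k]})
&\stackrel{(a)}{\ge}\sum_{n\in\calB}\sum_t I\big(Z;A_{n,t}\mid \Pi_{\calB,<(n,t)},W_{[1:k]}\big)\\
&\stackrel{(b)}{=}\sum_{n\in\calB}\sum_t H\big(A_{n,t}\mid \Pi_{\calB,<(n,t)},W_{[1:k]}\big)
\ \stackrel{(c)}{\ge}\ \sum_{n\in\calB}\delta_n .
\end{align*}
Step $(a)$ is the chain rule with the terms for the queries discarded. Step $(b)$ holds because $A_{n,t}$ is a function of $Z$ and the queries to Server $n$ up to round $t$. Step $(c)$ holds because $\Pi_{\calB,<(n,t)}$ is a function of $(\Omega,A_{<(n,t)})$. Averaging over $\calB$ completes the proof.
\end{proof}

The second lemma expresses the three requirements in terms of $J$ and $G$.

\begin{lemma}\label{lem:three}
\begin{enumerate}
\item[(i)] For $b\le T$, the quantity $G^{[\theta]}_k(b)$ does not depend on $\theta$.
\item[(ii)] The quantity $G^{[\theta]}_k(E)$ does not depend on $k$.
\item[(iii)] For $k\in[1:K]$, we have $J^{[k]}_{k-1}\ge L'+J^{[k]}_k$.
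\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:priv}. For (ii), note that $W_{[1:k]}$ is a function of $Z$, so
\[
I(Z;\Pi^{[\theta]}_\calE)=I(W_{[1:k]};\Pi^{[\theta]}_\calE)+I(Z;\Pi^{[\theta]}_\calE\mid W_{[1:k]}).
\]
The first term on the right is zero by \eqref{eq:sec}. For (iii), we have
\[
J^{[k]}_{k-1}-J^{[k]}_k=I(W_k;A^{[k]}\mid\Omega,W_{[1:k-1]})=L-H(W_k\mid \Omega,A^{[k]},W_{[1:k-1]}),
\]
which is at least $L'$ by \eqref{eq:cor}.
\end{proof}

\subsection{The proof of $R\le\big(1-\frac EN\tau^{K-1}\big)\CT$}

For $k\in[1:K-1]$, Lemmas~\ref{lem:han} and~\ref{lem:three} give
\begin{equation}\label{eq:rec}
J^{[k]}_k\ge G^{[k]}_k(T)=G^{[k+1]}_k(T)\ge\tau J^{[k+1]}_k\ge\tau\big(L'+J^{[k+1]}_{k+1}\big).
\end{equation}
Since $E\le T$, they also give
\begin{equation}\label{eq:end}
J^{[K]}_K\ge G^{[K]}_K(E)=G^{[1]}_0(E)\ge\frac EN J^{[1]}_0 .
\end{equation}
Start from $J^{[1]}_0\ge L'+J_1^{[1]}$, apply \eqref{eq:rec} repeatedly, and finish with \eqref{eq:end}. The result is
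\[
J_0^{[1]}\ge L'\big(1+\tau+\cdots+\tau^{K-1}\big)+\frac EN\tau^{K-1}J^{[1]}_0 .
\]
With $C$ denoting the expression \eqref{eq:alt}, this says that
\begin{equation}\label{eq:J}
J^{[1]}_0\ge L'/C .
\end{equation}
Since $D\ge J_0^{[1]}$ and $L'/L\to1$, we conclude that $R\le C$.

\subsection{The proof of $\rho\ge\frac EN\cdot\frac1C$}

By \eqref{eq:basic}, Lemma~\ref{lem:han} and Lemma~\ref{lem:three}(ii),
\begin{equation}\label{eq:rho}
H(S)\ge J^{[1]}_K\ge G^{[1]}_K(E)=G^{[1]}_0(E)\ge\frac ENJ^{[1]}_0 .
\end{equation}
Combining this with \eqref{eq:J} gives the bound.

\section{Converse when $E\ge T$}

By Lemma~\ref{lem:han} and parts (ii) and (iii) of Lemma~\ref{lem:three},
\[
J^{[1]}_0\ge L'+J_1^{[1]}\ge L'+G^{[1]}_1(E)=L'+G^{[1]}_0(E)\ge L'+\frac ENJ^{[1]}_0 .
\]
Hence $D\ge J_0^{[1]}\ge L'/(1-E/N)$, and $R\le1-E/N$. Inequality \eqref{eq:rho} did not use $E<T$, so it gives $\rho\ge E/(N-E)$. This completes the proof of Theorem~\ref{thm:main}.

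\section{Converse for Restricted Schemes}

We now prove Theorem~\ref{thm:needs}. Throughout this section, $E<T$.

\subsection{The proof for negligible adaptive upload}

The one-round converse of \cite{WSS} uses the submodularity of entropy. We show that its key step survives interaction up to an error $\upsilon$.

\begin{lemma}\label{lem:conc}
For all $\theta$ and $k$, we have $G^{[\theta]}_k(T)\ge(1-\gamma)G^{[\theta]}_k(E)+\gamma J^{[\theta]}_k-\upsilon$.
\end{lemma}
\begin{proof}
We drop the superscript and put $h(\calB)=H(A_\calB\mid\Omega,Q,W_{[1:k]})$. Since $A_\calB$ is a function of $(Z,Q_\calB)$,
\[
I(Z;\Pi_\calB\mid W_{[1:k]})\ge H(A_\calB\mid Q_\calB,W_{[1:k]})\ge h(\calB).
\]
Since $\Omega$ is independent of $Z$,
\[
I(Z;\Pi_\calB\mid W_{[1:k]})\le I(Z;\Omega,Q,A_\calB\mid W_{[1:k]})\le\upsilon+h(\calB).
\]
Let $\bar h(b)$ be the average of $h$ over sets of size $b$. We have shown that $\bar h(b)\le G_k(b)\le\bar h(b)+\upsilon$. The function $h$ is submodular, so $\bar h$ is concave. As $T=(1-\gamma)E+\gamma N$, we obtain
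\[
G_k(T)\ge(1-\gamma)\bar h(E)+\gamma\bar h(N)\ge(1-\gamma)G_k(E)+\gamma G_k(N)-\upsilon .
\]
Finally, $G_k(N)=J_k$ by Lemma~\ref{lem:han}.
\end{proof}

By Lemma~\ref{lem:three}, the number $e=G^{[\theta]}_k(E)$ depends on neither $\theta$ nor $k$. Using Lemma~\ref{lem:conc} in place of the second inequality of \eqref{eq:rec} gives
\[
J^{[k]}_k-e\ge\gamma\big(L'+J^{[k+1]}_{k+1}-e\big)-\upsilon,\qquad k\in[1:K-1].
\]
We also have $J^{[1]}_0\ge L'+J^{[1]}_1$, $J^{[K]}_K\ge e$ and $e\ge\frac ENJ^{[1]}_0$. Therefore
\begin{equation}\label{eq:ups}
\Big(1-\frac EN\Big)D\ge J_0^{[1]}-e\ge L'\big(1+\gamma+\cdots+\gamma^{K-1}\big)-(K-1)\upsilon .
\end{equation}
This proves Theorem~\ref{thm:needs}(a).

\subsection{The proof for linear schemes}

We turn a zero-error linear scheme into a one-round scheme. For given $\theta$ and $\Omega$, consider the execution on the input $Z=0$, in which every answer is zero. Let $\tilde Q_n$ be the list of queries to Server $n$ in this execution. Let $M_n$ be the matrix obtained by stacking the answer matrices of Server $n$, which is a function of $\tilde Q_n$. In the new scheme the user sends $\tilde Q_n$ at once, and Server $n$ returns $M_nZ$. The download is at most $D$.

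\medskip\noindent{\bf Correctness:}
Suppose that $M_nz=0$ for all $n$. By induction on the rounds, the original execution on the input $z$ is the same as on the input $0$. Since there is no error, the $\theta$-th message in $z$ is zero. Hence $W_\theta$ is a linear function of $(M_nZ)_{n\in[1:N]}$.

\medskip\noindent{\bf $T$-privacy:}
The event $Z=0$ has positive probability. Conditioning on it in \eqref{eq:priv} shows that the law of $\tilde Q_\calT$ does not depend on $\theta$. The new queries are independent of $Z$, so the new scheme is private.

\medskip\noindent{\bf $E$-security:}
Suppose that $M_\calE Z$ is not independent of $W$ for some value of $\Omega$ of positive probability. Since $Z$ is uniform, the row space of $M_\calE$ then contains a nonzero linear form $\psi$ in $W$ alone. In the original scheme, the transcript of $\calE$ consisting of the queries $\tilde Q_\calE$ and zero answers has positive probability. Whenever it occurs we have $M_\calE Z=0$, and so $\psi(W)=0$. This contradicts \eqref{eq:sec}.

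\medskip
The new scheme has $\upsilon=0$ and $L'=L$, so \eqref{eq:ups} gives $L/D\le C_1$. This proves Theorem~\ref{thm:needs}(b).

\section{Conclusions}

We have determined the capacity of ETPIR, and the least common randomness that it requires, for any number of rounds. For $E<T$ the capacity moves linearly from $\CT$ at $E=0$ to $1-T/N$ at $E=T$. The one-round capacity lies strictly below this line when $K\ge2$ and $0<E<T<N$. Thus the conclusion of \cite{SJM}, that interaction and nonlinear coding do not increase the capacity, fails as soon as an eavesdropper weaker than the colluders is present. The reason is visible in Lemma~\ref{lem:conc}. In one round, the information revealed by a set of servers is concave in the size of the set, on average. Adaptive queries can break this concavity.

Several questions remain. Our tables are very large, and we do not know whether rates above $C_1$ are possible with efficient encoding, or what the best tradeoff between rate and adaptive upload is. Our privacy proof assumes that the servers answer the first round correctly, so active adversaries need a separate treatment. Finally, it would be useful to know whether other one-round converses that rely on submodularity can be beaten in the same way.

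\end{document}
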